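\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Simple characters from tilting characters by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sobaje's theorem that, in every characteristic $p$, the simple characters of a connected reductive group can be computed from an explicit finite list of tilting characters. The stable tilting module theorem of Parshall and Scott, with Sobaje's bound, follows from the observation that two endomorphism algebras, one contained in the other, have the same dimension. The weight multiplicities of the simple modules are then the coefficients in a single character identity.
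\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\Bbbk$ of characteristic $p>0$, with Coxeter number $h$. The characters of the indecomposable tilting $G$-modules can be expressed through $p$-Kazhdan-Lusztig polynomials. This was proved for $p>h$ by Achar, Makisumi, Riche, and Williamson \cite{AMRW}, and for all $p$ by Riche and Williamson \cite{RW}. Andersen \cite{A1} showed how to pass from tilting characters to simple characters when $p\ge 2h-2$, and Kildetoft \cite{K} did so assuming Donkin's Tilting Module Conjecture \cite{D}, which is false in general \cite{BNPS1}. Sobaje \cite{S1} removed all hypotheses on $p$. He proved an effective form of a theorem of Parshall and Scott \cite{PS}, which lifts each projective indecomposable $G_1T$-module to a tilting module after tensoring with a twisted Steinberg module. He then recovered the simple characters by Brauer-Humphreys reciprocity and a recursion.

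This note gives a simpler proof of both parts of Sobaje's result, with the same bound and the same list of tilting modules.

The main point is a count. If the weights of a $G$-module $V$ are small compared with $p^r$, then $\St_r\otimes V$ is tilting, and the two algebras
$$\End_G(\St_r\otimes V)\subseteq \End_{G_rT}(\St_r\otimes V)$$
both have dimension $\sum_\nu(\dim V_\nu)^2$. They are therefore equal, so the indecomposable tilting summands of $\St_r\otimes V$ stay indecomposable over $G_rT$. The larger algebra is computed by inducing the trivial character from $T$ to $G_rT$. Inducing an arbitrary character gives a formula for the weight multiplicities of the simple modules, which replaces the reciprocity and the recursion.

The proofs use only basic material from Jantzen's book \cite{rags}, listed in Section \ref{S:notation}. The last section compares them with earlier work and records the origins of the ingredients.

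\section{Notation and Conventions}\label{S:notation}

As in \cite{S1}, we take $G$ to be simple and simply connected; Remark \ref{R:reductive} treats the general case. Our notation is that of \cite{rags}. In particular $T$ is a maximal torus, $B\supseteq T$ is the negative Borel subgroup, $G_r$ is the $r$th Frobenius kernel, and $w_0$ is the longest element of the Weyl group $W$. We write $X$ for the weight lattice and $X_r$ for the set of $p^r$-restricted weights. A weight also denotes the corresponding one-dimensional module. The simple, Weyl, induced, and indecomposable tilting modules of highest weight $\la$ are $L(\la)$, $\Delta(\la)$, $\nabla(\la)$, and $T(\la)$. Put
$$\sigma_r=(p^r-1)\rho,\qquad \St_r=L(\sigma_r),\qquad \chi_r=\ch \St_r,$$
so that $\St_0=\Bbbk$, and let $G_0T=T$. All modules are finite dimensional.

We use Frobenius reciprocity, transitivity of induction, the tensor identity, and the fact that an injective module tensored with any module is injective \cite[I.3]{rags}. We also use Steinberg's tensor product theorem \cite[II.3.17]{rags} and the following three groups of facts.

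\medskip
\noindent\textbf{(A)} \emph{Steinberg modules} \cite[II.3.18, II.9.1--9.5, II.10.2]{rags}. The module $\St_r\cong\nabla(\sigma_r)$ is self-dual and is injective over $G_rT$. Over $B_rT$ it is the injective hull $\ind_T^{B_rT}(-\sigma_r)$ of its lowest weight. The $G_rT$-module $\widehat Z'_r(\sigma_r+\nu)=\ind_{B_rT}^{G_rT}(\sigma_r+\nu)$ has character $e(\nu)\chi_r$, and for $\nu=0$ it is $\St_r$.

\medskip
\noindent\textbf{(B)} \emph{Good filtrations} \cite[II.4.5, II.4.13, E.1--E.6]{rags}. For dominant $\la$ and $\mu$ one has $R^1\ind_B^G\la=0$ (Kempf), $\dim\Hom_G(\Delta(\la),\nabla(\mu))=\delta_{\la\mu}$, and $\Ext^1_G(\Delta(\la),\nabla(\mu))=0$. Hence a tilting module $M$ with $\ch M=\sum m_\la\ch\nabla(\la)$ has $\dim\End_G(M)=\sum m_\la^2$. A tilting module of highest weight $\la$ has $T(\la)$ as a direct summand.

\medskip
\noindent\textbf{(C)} \emph{Injective $G_rT$-modules} \cite[II.3.15, II.9.6, II.11.3, II.11.6]{rags}. Let $r\ge1$. The simple $G_r$-modules are the $L(\la)$ with $\la\in X_r$, and the simple $G_rT$-modules are the $L(\la)\otimes p^r\gamma$ with $\la\in X_r$ and $\gamma\in X$, both without repetition. The injective hull of the latter is $\widehat Q_r(\la)\otimes p^r\gamma$. It has highest weight $2\sigma_r+w_0\la+p^r\gamma$, occurring with multiplicity one. These highest weights run through $X$ exactly once, so an indecomposable injective $G_rT$-module is determined by its highest weight.

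\section{The stable tilting module theorem}

Fix any integer $N\ge0$ with
\begin{equation}\label{E:bound}
1+p+\cdots+p^N\ge h-1 .
\end{equation}
For example, $N=1$ is allowed when $p\ge h-2$. For $\la\in X_1$ set
$$\la^\sharp=2(p-1)\rho+w_0\la+p(p^N-1)\rho .$$
The following theorem is \cite[Theorem A.2]{PS} for sufficiently large $N$, and is proved in \cite[\S3]{S1} under the condition \eqref{E:bound}.

\begin{theorem}\label{T:stable}
For every $\la\in X_1$ there is an isomorphism of $G_1T$-modules
$$T(\la^\sharp)\cong \widehat Q_1(\la)\otimes \St_N^{(1)}.$$
\end{theorem}

We begin with a standard description of the modules induced from the torus. In the next two statements $r\ge1$ is arbitrary.

\begin{lemma}\label{L:ind}
For $\nu\in X$ we have $\ind_T^{G_rT}\nu\cong \widehat Z'_r(\sigma_r+\nu)\otimes\St_r$. In particular, this module is injective with character $e(\nu)\chi_r^2$, and $\ind_T^{G_rT}\Bbbk\cong\St_r\otimes\St_r$.
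\end{lemma}

\begin{proof}
By (A) and the tensor identity, $\ind_T^{B_rT}\nu\cong(\sigma_r+\nu)\otimes\St_r$. Induce to $G_rT$ and use the tensor identity again.
\end{proof}

\begin{prop}\label{P:count}
Let $V$ be a $G$-module such that $\sigma_r+\nu$ and $\sigma_r-\nu$ are dominant for every weight $\nu$ of $V$. Then $\St_r\otimes V$ is tilting, and
$$\End_G(\St_r\otimes V)=\End_{G_rT}(\St_r\otimes V).$$
\end{prop}

\begin{proof}
We have $\St_r\otimes V\cong\ind_B^G(\sigma_r\otimes V)$, and the $B$-composition factors of $\sigma_r\otimes V$ are dominant. By Kempf's theorem, $\St_r\otimes V$ has a good filtration in which $\nabla(\sigma_r+\nu)$ occurs $\dim V_\nu$ times. Its dual $\St_r\otimes V^*$ has a good filtration for the same reason. Thus $\St_r\otimes V$ is tilting, and by (B),
$$\dim\End_G(\St_r\otimes V)=\sum_\nu(\dim V_\nu)^2 .$$
On the other hand, Lemma \ref{L:ind} and Frobenius reciprocity give
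$$\End_{G_rT}(\St_r\otimes V)\cong\Hom_{G_rT}(V\otimes V^*,\St_r\otimes\St_r)\cong\Hom_T(V\otimes V^*,\Bbbk),$$
which also has dimension $\sum_\nu(\dim V_\nu)^2$. The inclusion of $\End_G(\St_r\otimes V)$ in $\End_{G_rT}(\St_r\otimes V)$ is therefore an equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:stable}]
Let $r=N+1$ and $\mu=(p-1)\rho+w_0\la\in X_1$. Up to sign, each coroot $\alpha^\vee$ is a sum of at most $h-1$ simple coroots, so \eqref{E:bound} gives
$$|\langle\mu,\alpha^\vee\rangle|\le(p-1)(h-1)\le p^r-1 .$$
The weights of $L(\mu)$ lie in the convex hull of $W\mu$ and obey the same bound. Hence Proposition \ref{P:count} applies to $V=L(\mu)$.

The tilting module $\St_r\otimes L(\mu)$ has highest weight $\sigma_r+\mu=\la^\sharp$, so $Q=T(\la^\sharp)$ is a summand of it. Since $\St_r\cong\St_1\otimes\St_N^{(1)}$, the module $Q$ is injective over $G_1T$ as well as over $G_rT$. By the proposition, every idempotent $G_rT$-endomorphism of $Q$ is $G$-linear, so $Q$ is indecomposable over $G_rT$. Now $\la+p\sigma_N\in X_r$ and $\la^\sharp=2\sigma_r+w_0(\la+p\sigma_N)$. By (C), $Q\cong\widehat Q_r(\la+p\sigma_N)$, and so
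$$\soc_{G_rT}Q\cong L(\la)\otimes\St_N^{(1)}.$$

It remains to restrict to $G_1T$. Evaluation is an isomorphism of $G_rT$-modules
$$\bigoplus_{\eta\in X_1}L(\eta)\otimes\Hom_{G_1}(L(\eta),Q)\longrightarrow\soc_{G_1}Q ,$$
where the Hom spaces are modules for $G_rT/G_1\cong G_NT$. The space $\Hom_{G_1}(L(\la),Q)$ contains $\Hom_{G_1}(L(\la),\soc_{G_rT}Q)\cong\St_N^{(1)}$. This submodule is injective for $G_rT/G_1$ by (A), so it splits off. Thus $\soc_{G_rT}Q$ is a $G_rT$-summand of $\soc_{G_1}Q$. A complement has zero socle and must vanish, whence
$$\soc_{G_1}Q\cong L(\la)\otimes\St_N^{(1)}.$$
So $Q$ is the injective hull of $L(\la)\otimes\St_N^{(1)}$ over $G_1T$. Over $G_1T$ the module $\St_N^{(1)}$ is a direct sum of characters $p\gamma$, so this hull is $\widehat Q_1(\la)\otimes\St_N^{(1)}$.
\end{proof}

\section{A direct formula for weight multiplicities}

\begin{theorem}\label{T:formula}
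For every $\nu\in X$,
\begin{equation}\label{E:formula}
e(\nu)\,\chi_1\,\chi_{N+1}=\sum_{\la\in X_1}\ \sum_{\gamma\in X}\ \dim L(\la)_{\nu-p\gamma}\cdot e(p\gamma)\ch T(\la^\sharp).
\end{equation}
The sum is finite, and its coefficients can be computed from the characters $\ch T(\la^\sharp)$, $\la\in X_1$, by successively subtracting highest terms. These finitely many tilting characters therefore give the characters of all simple $G$-modules.
\end{theorem}

\begin{proof}
By Lemma \ref{L:ind}, the module $\ind_T^{G_1T}\nu$ is injective with character $e(\nu)\chi_1^2$. The multiplicity of $\widehat Q_1(\la)\otimes p\gamma$ as a summand of it is
$$\dim\Hom_{G_1T}(L(\la)\otimes p\gamma,\ \ind_T^{G_1T}\nu)=\dim L(\la)_{\nu-p\gamma}.$$
Taking characters, multiplying by $\ch\St_N^{(1)}$, and applying Theorem \ref{T:stable} gives \eqref{E:formula}.

The character $e(p\gamma)\ch T(\la^\sharp)$ has highest weight $\la^\sharp+p\gamma$, with coefficient one, and these weights run through $X$ exactly once. Choose a maximal weight occurring in the left side of \eqref{E:formula}, which is known from Weyl's formula, and write it as $\la^\sharp+p\gamma$. By maximality, only the term indexed by $(\la,\gamma)$ contributes to this weight, so its coefficient is $\dim L(\la)_{\nu-p\gamma}$. Subtract that term and repeat. Each step removes one nonzero term of the finite sum, so the process finds all the coefficients and stops.

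Every weight has the form $\nu-p\gamma$ with $\nu\in X_1$. Doing this for each $\nu\in X_1$ thus gives $\ch L(\la)$ for all $\la\in X_1$, and Steinberg's tensor product theorem gives the other simple characters.
\end{proof}

The other data computed in \cite[\S4]{S1} follow from Theorem \ref{T:stable} by division. Indeed, $\ch T(\la^\sharp)/\chi_{N+1}=\ch\widehat Q_1(\la)/\chi_1$, and by (A) the coefficient of $e(\nu)$ in this quotient is the multiplicity in $\widehat Q_1(\la)$ of the baby Verma module of highest weight $\sigma_1+\nu$.

\begin{remark}\label{R:reductive}
Let $H$ be any connected reductive group. A simple $H$-module restricts to a simple module for the simply connected cover of the derived group, and the connected centre acts through the highest weight. The simple characters of $H$ are therefore given by Theorem \ref{T:formula}, applied to each simple factor $G$ of the cover.

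The tilting characters of $G$ can in turn be read from those of $H$. If the highest weight lies in the root lattice, the tilting module is a module for the adjoint group of $G$, which is a quotient of $H$. For an arbitrary dominant weight $\kappa$, choose $\omega$ zero or minuscule so that $\sigma_1+\omega+p\kappa$ lies in the root lattice. Then $T(\sigma_1+\omega)\cong\St_1\otimes L(\omega)$ by \cite{Do}, and this module is indecomposable over $G_1T$ by Proposition \ref{P:count}. Donkin's tensor product formula \cite[E.9]{rags} then gives
$$T(\sigma_1+\omega+p\kappa)\cong\St_1\otimes L(\omega)\otimes T(\kappa)^{(1)},$$
and $\ch T(\kappa)$ is obtained by division.
\end{remark}

\section{Comparison with earlier proofs}

The closest earlier proof of Theorem \ref{T:stable} is the one in \cite[\S3]{S1}, which Sobaje credits to Pillen. It also works inside $\St_r\otimes L(\mu)$, and we have kept that choice. It shows that this module is injective in a truncated category of $G$-modules, using the description of the Steinberg block and an $\Ext^1$ calculation involving minuscule weights. It then passes from simple $G$-socles to simple $G_r$-socles by means of the Hom computation \cite[II.10.15]{rags}, and invokes a theorem of Pillen \cite{P} to locate the tilting summand. The truncated category method is developed further in \cite[\S3]{BNPS3}. Proposition \ref{P:count} replaces all of these steps, and the bound \eqref{E:bound} enters only to make the weights $\sigma_r\pm\nu$ dominant. We do not need the theorem that tensor products of tilting modules are tilting. Our final restriction from $G_rT$ to $G_1T$ uses the same isotypic decomposition of the socle as \cite{S1}, but the injectivity of $\St_N$ takes the place of a second multiplicity computation.

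For the simple characters, \cite[\S4]{S1} compares baby Verma multiplicities for $G_{N+1}T$ and $G_1T$, converts them into composition multiplicities by Brauer-Humphreys reciprocity, and finds the weight spaces by an induction on height due to Andersen. In Theorem \ref{T:formula} one application of Frobenius reciprocity produces the weight multiplicities themselves.

The ingredients of our argument are known. The use of Kempf's theorem to filter $\St_r\otimes V$ is standard; see Andersen \cite{A2}. The case $\nu=0$ of Lemma \ref{L:ind} is a $G_rT$ form of Donkin's description of Frobenius contraction through $\St_r\otimes\St_r$, for which see Gros and Kaneda \cite{GK} and also \cite[\S3]{BNPS2}. Sobaje \cite{S2} computes $G_1$-homomorphisms between projective modules from their characters divided by $\chi_1$, which is close to the second half of our count. The decomposition behind \eqref{E:formula} is the usual decomposition of the regular representation, graded by $T$; a related statement for $G$-modules is studied in \cite{S3}. What we add is the comparison of the two dimensions in Proposition \ref{P:count} as a proof of Theorem \ref{T:stable}, and the use of \eqref{E:formula} to read off the simple characters. We do not know of an earlier proof along these lines.

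\end{document}
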